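\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\def\R{{\mathbb R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cF{{\mathcal F}}
\def\sD{{\mathsf D}}
\def\de{{\rm d}}
\def\rb{\bar\rho}
\def\Re{\operatorname{Re}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{An $H$-theorem for Kraichnan's random coupling model,\\ and equipartition far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isolated system of nonlinearly interacting waves is expected to share its mass equally among its modes when its temperature is infinite. The usual explanation is the $H$-theorem of a kinetic equation, which is valid only for vanishing coupling. We study Kraichnan's random coupling model for four-wave interactions, a Hamiltonian system whose thermodynamic limit is described at every coupling strength by the direct interaction equations. These equations have memory, and $H$-theorems have been known only for approximations which remove it. We prove an integrated $H$-theorem for the exact equations when the spectrum and the initial occupations are symmetric about the band center. We deduce that every such state with positive occupations, however far from equilibrium, relaxes exponentially fast to equipartition, and that the equilibrium correlations decay exponentially. No noise, small parameter or assumption on the decay of memory is used.
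\end{abstract}

\section{Introduction}

Statistical mechanics rests on the expectation that a large, isolated, nonlinear system forgets its initial state, apart from the conserved quantities. For interacting waves, the question goes back to the experiment of Fermi, Pasta, Ulam and Tsingou \cite{FPU55}. The standard explanation has two steps. One replaces the dynamics by a kinetic equation, which is justified when the coupling tends to zero, and one then applies the $H$-theorem of that equation \cite{ZLF92,GLM26}. At a fixed coupling strength, the first step is not available.

Kraichnan found a class of systems for which closed equations exist without weak coupling \cite{Kra59,Kra61,Kra62}. In his \emph{random coupling models}, many modes interact through random coefficients which do not change in time. As the number of modes grows, the two-time correlation and response functions obey the equations of the \emph{direct interaction approximation} (DIA), which for these models is exact. The rate of change of the state in these equations depends on its entire history. It is natural to ask whether their solutions approach equilibrium. To our knowledge this has remained open. The known $H$-theorems concern Markovian or gradient approximations \cite{CFS81,IKV00}, which presuppose that the memory is short.

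In this paper we answer the question for the four-wave model with symmetric spectrum and symmetric initial occupations. The main tool is an exact dissipation identity. It involves a third two-time kernel, which we adjoin to the correlation and the response. The identity forces a fluctuation-dissipation relation at late times, and the decay of memory then follows as a consequence.

Sections \ref{sec:background}--\ref{sec:notation} give the model, a summary of the results, earlier work and notation. We state the $H$-theorem in Section \ref{sec:H} and the equipartition theorem in Section \ref{sec:main}. Section \ref{sec:proof} derives the second from the first. The appendices prove the $H$-theorem and two auxiliary propositions.

\subsection{Background on the random coupling model and the DIA}
\label{sec:background}

Let $V$ be a finite set of \emph{sites} and $\Omega\subset\R$ a set of $n$ \emph{frequencies}. Each class $\alpha=(a,\omega)\in V\times\Omega$ contains $N$ modes, with amplitudes $\psi_\alpha\in\mathbb C^N$. Let $w:V^4\to[0,\infty)$ be invariant under all permutations of its arguments. The Hamiltonian and the equation of motion are
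\begin{equation}\label{eq:model}
H(\psi)=\sum_{\alpha=(a,\omega)}\omega\|\psi_\alpha\|^2+U(\psi),\qquad
U(\psi)=\frac{1}{(nN)^{3/2}}\Re\sum_{j,k,l,m}\sqrt{w_{abcd}}\,J_{jklm}\,\bar\psi_j\bar\psi_k\psi_l\psi_m,\qquad
i\dot\psi=\frac{\partial H}{\partial\bar\psi}.
\end{equation}
Here $j,k,l,m$ run over all modes, $a,b,c,d$ are their sites, and the $J_{jklm}$ are independent circular complex Gaussians with $\mathbb E|J_{jklm}|^2=1$. The case $|V|=1$ is the usual random coupling model, also known as the classical Sachdev--Ye--Kitaev (SYK) model \cite{HR23,RS26}. Larger $V$ describes several such systems in contact, for instance on a lattice.

The flow is deterministic and conserves $H$ and the mass $\|\psi\|^2$. We take any initial vector, independent of $J$, for which $\|\psi_\alpha(0)\|^2/N\to\rho^0_\alpha$ in probability. The following is in force throughout.

\begin{assumption}\label{ass}
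(a) We have $w_{aaaa}>0$ for all $a$, and the graph on $V$ which joins $a$ to $b$ when $w_{aabb}>0$ is connected.
(b) We have $\Omega=-\Omega$ and $\rho^0_{(a,\omega)}=\rho^0_{(a,-\omega)}>0$ for all $(a,\omega)$.
\end{assumption}

\noindent A common shift of the frequencies is removed by a rotating frame, so the center of symmetry may be any number.

We always write $\alpha=(a,\omega)$. For a family $(X_\alpha)$, the symbol $X_a=\avg_\omega X_{(a,\omega)}$ denotes the average over $\Omega$. The unknowns of the DIA are a response $R_\alpha(t,s)$, defined for $t\ge s\ge0$, and a correlation $C_\alpha(t,s)$, defined for $t,s\ge0$. Let $A_\alpha$ be the Hermitian extension of $R_\alpha$. For a number $m$ and a kernel $X$, put
\[
\cS_\alpha[m,X](t,s):=m\,R_\alpha(t,0)\overline{R_\alpha(s,0)}+\int_0^t\!\!\int_0^s R_\alpha(t,u)X(u,v)\overline{R_\alpha(s,v)}\,\de v\,\de u .
\]
The DIA equations are
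\begin{align}
&\partial_tR_\alpha(t,s)=-i\omega R_\alpha(t,s)-\int_s^t\Gamma_a(t,u)R_\alpha(u,s)\,\de u,\qquad R_\alpha(s,s)=1,\label{eq:R}\\
&C_\alpha=\cS_\alpha[\rho^0_\alpha,D_a],\label{eq:C}\\
&D_a=\sum_{b,c,d}w_{abcd}\,C_bC_c\bar C_d,\qquad
\Gamma_a=\sum_{b,c,d}w_{abcd}\big(2A_bC_c\bar C_d-\bar A_bC_cC_d\big).\label{eq:self}
\end{align}
Products of kernels are always pointwise. We write $X\succeq0$ if the kernel $X$ is positive semidefinite.

\begin{proposition}[Thermodynamic limit]\label{prop:limit}
Eqs.~\eqref{eq:R}--\eqref{eq:self} have a unique continuous solution for all times. For every $T$, as $N\to\infty$,
\[
\sup_{t,s\le T}\Big|\frac1N\langle\psi_\alpha(t),\psi_\alpha(s)\rangle-C_\alpha(t,s)\Big|\to0\quad\text{in probability}.
\]
Moreover $C_\alpha\succeq0$, the occupations $\rho_\alpha(t):=C_\alpha(t,t)$ have a constant sum, and for some $K$ and all $t,s$,
\begin{equation}\label{eq:lip}
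C_\alpha(t,t)+C_\alpha(s,s)-2\Re C_\alpha(t,s)\le K(t-s)^2 .
\end{equation}
\end{proposition}

\noindent This limit is standard in the physics literature. We give a proof in Appendix \ref{app:limit}.

By Assumption \ref{ass}(b) and uniqueness, replacing $\omega$ by $-\omega$ conjugates $R_\alpha$ and $C_\alpha$. The site averages $A_a$ and $C_a$ are therefore real, and Eq.~\eqref{eq:self} becomes
\begin{equation}\label{eq:W}
D_a=\sum_bW_{ab}C_b,\qquad\Gamma_a=\sum_bW_{ab}A_b,\qquad W_{ab}:=\sum_{c,d}w_{abcd}\,C_cC_d=W_{ba}\succeq0 .
\end{equation}

\subsection{Overview of results}

The paper makes three contributions.
\begin{enumerate}
\item We prove an integrated $H$-theorem for the DIA (Theorem \ref{thm:H}). It bounds the total violation of the fluctuation-dissipation relation over an infinite time horizon. It comes with a maximum principle for the occupations.

\item We prove that all occupations converge exponentially fast to their common mean, and that the two-time correlations converge to the equilibrium ones (Theorem \ref{thm:main}). The coupling strength and the ratios between initial occupations are arbitrary.

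\item We prove that the equilibrium correlations decay exponentially at every coupling strength (Proposition \ref{prop:eq}).
\end{enumerate}
The symmetry in Assumption \ref{ass}(b) is a real restriction. Remark \ref{rmk:scope} describes what is left open.

\subsection{Related literature}

The DIA was introduced in \cite{Kra59} and identified as the exact closure of random coupling models in \cite{Kra61,Kra62}. The four-wave model and its kinetic equations are studied in \cite{HR23,RS26}. The closest predecessor of Theorem \ref{thm:H} is the $H$-theorem of Carnevale, Frisch and Salmon for Markovian turbulence closures \cite{CFS81}. For the Kadanoff--Baym equations, the quantum counterpart of the DIA, an $H$-theorem is obtained within the gradient expansion in \cite{IKV00}. Relaxation under equations with full memory has been observed numerically in related models \cite{BC01,CLN17,EKSS17}.

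Rigorous results on relaxation in classical systems mostly concern other regimes. Return to equilibrium is known for a finite system coupled to an infinite reservoir which is already thermal \cite{JP98}. Weak coupling limits lead to the wave kinetic equation \cite{DH23} or to a stochastic dynamics of energies \cite{DL11}. Relaxation for a phonon Boltzmann equation is proved in \cite{BK08}. The paper \cite{CLO23} derives the heat equation for a harmonic chain driven by an external chaotic force. In our setting the system is isolated and the coupling is fixed, but the interaction is of mean-field type.

The positivity argument in Appendix \ref{app:H} is a form of the Kadison--Schwarz inequality \cite{Kad52}. The proof of Proposition \ref{prop:limit} uses the Gaussian conditioning technique of \cite{Bol14,BM11,EMS21}, together with time discretization as in \cite{CCM21}. Its formula for the conditioned Hamiltonian is a quartic analogue of the representation of a conditioned GOE matrix by a symmetrized approximate isometry in \cite{Cel22}.

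\subsection{Notation}
\label{sec:notation}

Inner products are linear in the first argument. A kernel is positive semidefinite if and only if it is the Gram kernel of a curve in a Hilbert space. We often use Schur's theorem that products of such kernels are again positive semidefinite. We put
\[
\rb:=\frac1{|V|}\sum_a\rho^0_a,\qquad\beta_-:=\min_\alpha1/\rho^0_\alpha,\qquad\beta_+:=\max_\alpha1/\rho^0_\alpha .
\]
When they are not indices, $K$ and $c$ are positive constants which depend on $(w,\Omega,\rho^0)$ and may change between lines. Fourier transforms are normalized by $X(\tau)=\int e^{i\nu\tau}\hat X(\nu)\,\de\nu$.

\section{The $H$-theorem}
\label{sec:H}

In equilibrium the correlation is proportional to the response: $C_\alpha=\rb A_\alpha$. To measure the failure of this relation, define kernels $M_\alpha$ by the linear Volterra equation
\begin{equation}\label{eq:M}
M_\alpha=\cS_\alpha\Big[\frac1{\rho^0_\alpha},\ \sum_{b,c,d}w_{abcd}\Big(\frac13M_bC_cC_d+\frac23A_bA_cC_d\Big)\Big].
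\end{equation}
As before, the site averages $M_a$ are real. Put
\[
E_{ab}:=M_aC_b+C_aM_b-2A_aA_b,\qquad\mathsf H(t):=\sum_aM_a(t,t).
\]

\begin{theorem}[$H$-theorem]\label{thm:H}
The following hold for every class $\alpha$ and all sites $a,b$.
\begin{enumerate}[(i)]
\item We have $\beta_-C_\alpha\preceq A_\alpha\preceq\beta_+C_\alpha$. In particular, $1/\beta_+\le\rho_\alpha(t)\le1/\beta_-$ for all $t$.
\item There are curves $x_\alpha,y_\alpha$ in a Hilbert space such that
\[
C_\alpha(t,s)=\langle x_\alpha(t),x_\alpha(s)\rangle,\qquad A_\alpha(t,s)=\langle y_\alpha(t),x_\alpha(s)\rangle,\qquad M_\alpha(t,s)=\langle y_\alpha(t),y_\alpha(s)\rangle .
\]
Moreover $M_\alpha\preceq\beta_+^2C_\alpha$ and $0\preceq E_{ab}\preceq4\beta_+^2C_aC_b$.
\item For every $T\ge0$,
\begin{equation}\label{eq:H}
\mathsf H(T)+\frac13\sum_{a,b,c,d}w_{abcd}\iint_{[0,T]^2}A_aE_{bc}C_d=\mathsf H(0),
\end{equation}
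and every term on the left is nonnegative.
\end{enumerate}
\end{theorem}

\noindent We prove Theorem \ref{thm:H} in Appendix \ref{app:H}.

One may think of $C$, $A$ and $M$ as the moments of order zero, one and two of an inverse occupation number. Each interaction replaces this quantity by the average of its values on the three incoming waves. The kernel $E$ is the variance which the averaging destroys. By Cauchy--Schwarz, $\mathsf H(t)\ge n^{-1}\sum_\alpha1/\rho_\alpha(t)$, with equality at $t=0$. At fixed mass, this lower bound is smallest exactly at equipartition.

The dissipation in Eq.~\eqref{eq:H} is the integral of a positive semidefinite kernel, which need not be positive pointwise. Thus we do not claim that $\mathsf H$ is monotone, and a bound on the dissipation could in principle be due to oscillation alone. The quartic structure of the interaction excludes this.

\begin{corollary}\label{cor:square}
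If $w_{aabb}>0$, then
\[
\iint_{[0,\infty)^2}E_{ab}(t,s)^2\,\de t\,\de s\le\frac{12|V|\beta_+^3}{\beta_-w_{aabb}} .
\]
\end{corollary}

\begin{proof}
By (i) and (ii), $E_{ab}\preceq(4\beta_+^2/\beta_-)A_aC_b$. Multiply by $E_{ab}\succeq0$ and integrate over $[0,T]^2$. The term $(a,a,b,b)$ of Eq.~\eqref{eq:H} gives $\iint A_aE_{ab}C_b\le3\mathsf H(0)/w_{aabb}$, and $\mathsf H(0)\le|V|\beta_+$.
\end{proof}

\section{Relaxation to equipartition}
\label{sec:main}

We first describe the equilibrium. If all initial occupations equal $\rb$, Theorem \ref{thm:H}(i) gives $C_\alpha=\rb A_\alpha$. Then Eq.~\eqref{eq:R} is a closed system for $R$ which is invariant under time shifts. By uniqueness, $A_\alpha(t,s)=G_\alpha(t-s)$, where $G_\alpha$ is a positive definite function and
\begin{equation}\label{eq:G}
G_\alpha'(\tau)=-i\omega G_\alpha(\tau)-\int_0^\tau\Gamma^*_a(\tau-u)G_\alpha(u)\,\de u,\qquad G_\alpha(0)=1 .
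\end{equation}
Here $\Gamma_a^*:=\sum_bW^*_{ab}G_b$ and $W^*_{ab}:=\rb^2\sum_{c,d}w_{abcd}G_cG_d$. The Laplace transform of $G_\alpha$ is $1/P_\alpha$, where
\[
P_\alpha(\lambda):=\lambda+i\omega+\int_0^\infty e^{-\lambda\tau}\Gamma_a^*(\tau)\,\de\tau .
\]

\begin{proposition}[Decay in equilibrium]\label{prop:eq}
We have $|G_\alpha(\tau)|\le Ke^{-c|\tau|}$, and $|P_\alpha(\lambda)|\ge c(1+|\lambda|)$ for $\Re\lambda\ge0$. The Fourier transforms $g_a$ of $G_a$ and $\gamma_a$ of $\Gamma_a^*$ are even and strictly positive, and
\begin{equation}\label{eq:g}
g_a(\nu)=\gamma_a(\nu)\avg_\omega|P_\alpha(i\nu)|^{-2}.
\end{equation}
\end{proposition}

\noindent We prove Proposition \ref{prop:eq} in Appendix \ref{app:eq}. Our main result is that this equilibrium attracts all data satisfying Assumption \ref{ass}.

\begin{theorem}[Equipartition]\label{thm:main}
Under Assumption \ref{ass}, the following hold.
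\begin{enumerate}[(i)]
\item There are $K,c>0$ such that, for all $\alpha$ and all $t\ge s\ge0$,
\[
|C_\alpha(t,s)-\rb\,G_\alpha(t-s)|+|R_\alpha(t,s)-G_\alpha(t-s)|\le Ke^{-ct}.
\]
In particular, along the Hamiltonian flow \eqref{eq:model}, the limit in probability of $\|\psi_\alpha(t)\|^2/N$ is within $Ke^{-ct}$ of $\rb$.
\item Suppose that the initial amplitudes are independent circular Gaussians, with variance $\rho^0_\alpha$ in class $\alpha$. Fix finitely many modes, and let $N\to\infty$ and then $t\to\infty$. Their amplitudes $\tau\mapsto\psi_j(t+\tau)$ converge in finite-dimensional distributions to independent stationary circular Gaussian processes, with covariance $\rb\,G_\alpha$ in class $\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:scope}
Assumption \ref{ass}(b) gives $H/N\to0$, which is the typical energy under the uniform measure on the sphere of fixed mass. Theorem \ref{thm:main} is thus relaxation to the Gibbs state at infinite temperature. For asymmetric data one expects a Rayleigh--Jeans state at finite temperature. Eq.~\eqref{eq:W} then fails, and we do not treat that case. Nor do we treat the three-wave DIA for the Euler equations. The limit $N\to\infty$ is always taken before $t\to\infty$.
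\end{remark}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We study the deviation from the fluctuation-dissipation relation,
\[
F_\alpha:=C_\alpha-\rb A_\alpha,\qquad\epsilon(T):=\max_\alpha\sup_{\max(t,s)\ge T}|F_\alpha(t,s)| .
\]
First we use the $H$-theorem to show that $\epsilon(T)\to0$. From this we deduce that the memory decays exponentially. A rigidity property of the linearized equation then gives the rate.

By Eq.~\eqref{eq:lip} and $M_\alpha\preceq\beta_+^2C_\alpha$, the curves $x_\alpha$ and $y_\alpha$ are bounded and Lipschitz on $[0,\infty)$. Hence $C$, $A$, $M$ and $E$ are bounded and Lipschitz on $[0,\infty)^2$.

\subsection{Reduction to the fluctuation-dissipation relation}

\begin{lemma}\label{lem:fdt}
We have $\epsilon(T)\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Suppose $w_{aabb}>0$. By Corollary \ref{cor:square}, $E_{ab}$ is a square integrable Lipschitz function, so $E_{ab}(t,t)\to0$. Let $x_a:=n^{-1/2}\bigoplus_\omega x_{(a,\omega)}$, and define $y_a$ in the same way. Since $A_a(t,t)=1$,
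\[
v_a(t):=\big\|y_a(t)-x_a(t)/\rho_a(t)\big\|^2=M_a(t,t)-1/\rho_a(t),
\]
and therefore
\[
E_{ab}(t,t)=\frac{(\rho_a(t)-\rho_b(t))^2}{\rho_a(t)\rho_b(t)}+v_a(t)\rho_b(t)+v_b(t)\rho_a(t).
\]
The occupations are bounded above and away from zero. By Assumption \ref{ass}(a) and conservation of mass, $v_a(t)\to0$ and $\rho_a(t)\to\rb$ for all $a$. Thus $\|x_\alpha(t)-\rb\,y_\alpha(t)\|\to0$ for all $\alpha$. The lemma follows because $F_\alpha$ is Hermitian and $F_\alpha(t,s)=\langle x_\alpha(t)-\rb\,y_\alpha(t),x_\alpha(s)\rangle$.
\end{proof}

\subsection{Decay of memory}

\begin{lemma}\label{lem:memory}
There are $K,c,t_0$ such that
\begin{align}
|R_\alpha(t,s)-G_\alpha(t-s)|&\le K\epsilon(s)e^{-c(t-s)}&&\text{for }t\ge s\ge t_0,\label{eq:close}\\
|A_\alpha(t,s)|+|C_\alpha(t,s)|&\le Ke^{-c|t-s|}&&\text{for }t,s\ge0.\label{eq:memory}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: the response at late times.} Put $\chi(\tau):=e^{-c\tau}(1+\tau)^{-2}$ for $\tau\ge0$, with $c$ so small that $|G_\alpha|\le K\chi$. Then $\chi(u)\chi(\tau-u)\le\chi(\tau)$ and $\chi*\chi\le K\chi$. Fix $T$, write $\epsilon=\epsilon(T)$, and let
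\[
\phi(\ell):=\max_\alpha\ \sup_{s\ge T,\ 0\le\tau\le\ell}\frac{|R_\alpha(s+\tau,s)-G_\alpha(\tau)|}{\chi(\tau)} .
\]
This function is continuous and $\phi(0)=0$. The constants in this step do not depend on $T$.

Suppose $\phi(\ell)\le1$. At a pair of times $(s+u,s)$ with $s\ge T$ and $u\le\ell$, we have $|C_\alpha-\rb G_\alpha|\le\epsilon+\rb\phi(u)\chi(u)$. It follows that $|W_{ab}|\le K(\epsilon+\chi(u))$ and $|W_{ab}-W^*_{ab}|\le K(\epsilon+\phi(u)\chi(u))$. Hence
\[
|\Gamma_a-\Gamma_a^*|\le\sum_b\big(|W_{ab}||A_b-G_b|+|W_{ab}-W^*_{ab}||G_b|\big)\le K\chi(u)\big(\epsilon+e^{-cu}\phi(u)\big).
\]
We insert this bound, and $|R_\alpha|\le K\chi$, in the resolvent identity
\[
R_\alpha(t,s)-G_\alpha(t-s)=-\int_s^t\!\!\int_s^uG_\alpha(t-u)\big(\Gamma_a(u,v)-\Gamma_a^*(u-v)\big)R_\alpha(v,s)\,\de v\,\de u .
\]
The two properties of $\chi$ give $\phi(\ell)\le K\epsilon+K\int_0^\ell e^{-cu}\phi(u)\,\de u$. By Gronwall's inequality, $\phi(\ell)\le K'\epsilon$ with $K'$ independent of $\ell$. By Lemma \ref{lem:fdt}, there is $t_0$ with $K'\epsilon(t_0)<1$. For $T\ge t_0$, continuity then shows that $\phi(\ell)\le K'\epsilon(T)$ for all $\ell$. This proves Eq.~\eqref{eq:close}.

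\emph{Step 2: the response to early times.} Fix $s$ and $\alpha$, and put $r(t):=R_\alpha(t,s)$. By Eq.~\eqref{eq:R},
\[
|r(T)|^2+\iint_{[s,T]^2}\overline{r(t)}\,\Gamma_a(t,u)\,r(u)\,\de u\,\de t=1 .
\]
Let $B:=A_\alpha^2\bar A_\alpha\succeq0$. The real kernel $nA_a$ dominates both $A_\alpha$ and $\bar A_\alpha$, so $\Gamma_a\succeq w_{aaaa}A_aC_a^2\succeq cB$. Since $B(s,s)=1$, the Cauchy--Schwarz inequality for $B$ gives
\[
\Big(\int_s^T|r(t)|^4\,\de t\Big)^2=\Big|\int_s^T\overline{r(t)}B(t,s)\,\de t\Big|^2\le\iint_{[s,T]^2}\overline{r(t)}B(t,u)r(u)\,\de u\,\de t\le K .
\]
As $R$ is Lipschitz, we conclude that $q(t):=\max_\alpha\sup_{s\le t_0}|R_\alpha(t,s)|$ tends to zero. By Lemma \ref{lem:fdt}, so does $\sup_{s\le t_0}|W_{ab}(t,s)|$.

For $s\le t_0\le t$, variation of constants in Eq.~\eqref{eq:R} gives
\[
R_\alpha(t,s)=R_\alpha(t,t_0)R_\alpha(t_0,s)-\int_{t_0}^tR_\alpha(t,v)\int_s^{t_0}\Gamma_a(v,u)R_\alpha(u,s)\,\de u\,\de v .
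\]
By Step 1 and Eq.~\eqref{eq:W}, $q(t)\le Ke^{-ct}+\int_{t_0}^te^{-c(t-v)}\eta(v)q(v)\,\de v$, where $\eta$ is bounded and tends to zero. Gronwall's inequality gives $q(t)\le Ke^{-ct/2}$. Together with Step 1, this proves Eq.~\eqref{eq:memory} for $A$.

\emph{Step 3: the correlation.} For $\tau\in\R$ let $\zeta(\tau):=\max_\alpha\sup_{t-s=\tau}|C_\alpha(t,s)|$. Then $\zeta(\tau)\le Ke^{-c|\tau|}+\epsilon(|\tau|)$, which tends to zero at infinity. Eq.~\eqref{eq:C} and the decay of $R$ give, with a smaller $c$,
\[
\zeta(\tau)\le Ke^{-c|\tau|}+K\int_\R e^{-c|\tau-\sigma|}\zeta(\sigma)^3\,\de\sigma .
\]
Hence for each $\eta>0$ there is $K_\eta$ with $\zeta(\tau)\le K_\eta e^{-c|\tau|}+\eta\int e^{-c|\tau-\sigma|}\zeta(\sigma)\,\de\sigma$. For small $\eta$, the integral operator is a contraction both for the supremum norm and for the supremum norm with weight $e^{c|\tau|/2}$. Iterating the inequality gives $\zeta(\tau)\le Ke^{-c|\tau|/2}$.
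\end{proof}

Lemmas \ref{lem:fdt} and \ref{lem:memory} already give convergence to equilibrium. It remains to show that $\epsilon$ decays exponentially.

\subsection{Analysis of the linearized equation}

Lemma \ref{lem:identities} in Appendix \ref{app:H} shows that $A_\alpha=\cS_\alpha[1,\Gamma_a]$. Together with Eqs.~\eqref{eq:C} and \eqref{eq:W}, this gives
\begin{equation}\label{eq:F}
F_\alpha=\cS_\alpha\Big[\rho^0_\alpha-\rb,\ \sum_bW_{ab}F_b\Big].
\end{equation}
The next lemma classifies the bounded solutions of the late-time limit of this equation.

\begin{lemma}\label{lem:liouville}
Let $(Y_a)_{a\in V}$ be bounded continuous kernels on $\R^2$ such that
\begin{equation}\label{eq:Y}
Y_a(t,s)=\avg_\omega\int_{-\infty}^t\int_{-\infty}^sG_\alpha(t-u)\overline{G_\alpha(s-v)}\sum_bW^*_{ab}(u-v)Y_b(u,v)\,\de v\,\de u .
\end{equation}
Then there is a constant $\theta$ such that $Y_a(t,s)=\theta\,G_a(t-s)$ for all $a$.
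\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:Y} and Proposition \ref{prop:eq}, $Y_a$ decays exponentially in $|t-s|$. So $f(t):(a,\tau)\mapsto Y_a(t+\tau,t)$ is a bounded function with values in $L^2(V\times\R)$. It satisfies $f(t)=\int_0^\infty k(m)f(t-m)\,\de m$, where $k(m)$ is the operator with kernel
\[
k(m)(a,\tau;b,\sigma)=\avg_\omega\overline{G_\alpha(m)}\,G_\alpha(\tau+m-\sigma)\,\mathbf 1_{\tau+m\ge\sigma}\,W^*_{ab}(\sigma).
\]
The Hilbert--Schmidt norm of $k(m)$ is at most $Ke^{-cm}$. Hence $L(\xi):=\int_0^\infty e^{-i\xi m}k(m)\,\de m$ is compact and depends smoothly on $\xi\in\R$.

Suppose that $L(\xi)\varphi=\varphi$. Taking Fourier transforms in $\tau$,
\begin{equation}\label{eq:eig}
\hat\varphi_a(\nu)=\avg_\omega\frac{1}{P_\alpha(i\nu)\overline{P_\alpha(i\nu-i\xi)}}\ \sum_b(\hat W^*_{ab}*\hat\varphi_b)(\nu).
\end{equation}
The convolutions are bounded and continuous, since both factors are in $L^2$. The functions $\hat W^*_{ab}=\rb^2\sum_{c,d}w_{abcd}\,g_c*g_d$ are even and nonnegative, and they are strictly positive when $w_{aabb}>0$. Also $\gamma_a=\sum_b\hat W^*_{ab}*g_b$.

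\emph{The case $\xi\ne0$.} Write $g_a^\xi(\nu):=(g_a(\nu)g_a(\nu-\xi))^{1/2}$, and define $\gamma_a^\xi$ in the same way. By Eq.~\eqref{eq:g} and Cauchy--Schwarz, the average in Eq.~\eqref{eq:eig} has modulus at most $g_a^\xi/\gamma_a^\xi$. Therefore
\[
\sum_a\int\gamma_a^\xi|\hat\varphi_a|\le\sum_{a,b}\int g_a^\xi\,\big(\hat W^*_{ab}*|\hat\varphi_b|\big)=\sum_b\int|\hat\varphi_b|\sum_a\hat W^*_{ab}*g_a^\xi .
\]
By Cauchy--Schwarz again, $\sum_a\hat W^*_{ab}*g_a^\xi\le\gamma_b^\xi$ pointwise. Since $\hat W^*_{bb}>0$, equality at any point would make $g_b$ proportional to its translate by $\xi$. This is impossible for a positive integrable function. The inequality is thus strict everywhere, and $\varphi=0$.

By the Fredholm alternative, $1-L(\xi)$ has a smooth inverse on $\R\setminus\{0\}$. The Fourier transform of $f$ in $t$ is a tempered distribution annihilated by $1-L$, so it is supported at the origin. As $f$ is bounded, it is a constant $\varphi$, and $L(0)\varphi=\varphi$.

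\emph{The case $\xi=0$.} Put $\theta_a:=\hat\varphi_a/g_a$. Eq.~\eqref{eq:eig} now reads $\gamma_a\theta_a=\sum_b\hat W^*_{ab}*(g_b\theta_b)$. In particular $\gamma_a\theta_a$ is bounded, so $\int g_a\gamma_a|\theta_a|^2\le K\int g_a/\gamma_a<\infty$. Multiplying by $g_a\bar\theta_a$, integrating and summing over $a$ gives
\[
\sum_{a,b}\iint g_a(\nu)\,\hat W^*_{ab}(\nu-\nu')\,g_b(\nu')\,|\theta_a(\nu)-\theta_b(\nu')|^2\,\de\nu\,\de\nu'=0 .
\]
By Assumption \ref{ass}(a), all the $\theta_a$ equal one constant.
\end{proof}

\subsection{The rate of convergence}

Let $e(t):=\max_a\sup_{s\le t}|F_a(t,s)|$, a bounded continuous function. Suppose that it does not decay exponentially. For each integer $m\ge1$, choose $T_m$ with $e(T_m)\exp(T_m/m)\ge m$, and let $t_m$ maximize $e(t)\exp(-|t-T_m|/m)$ over $t\ge0$. Then
\begin{equation}\label{eq:pick}
e(t_m)\ge m\exp(-t_m/m),\qquad e(t)\le e(t_m)\exp(|t-t_m|/m)\quad\text{for all }t\ge0.
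\end{equation}
The first inequality forces $t_m\to\infty$. Define $Y^m_a(t,s):=F_a(t_m+t,t_m+s)/e(t_m)$. By the second inequality, $|Y_a^m(t,s)|\le\exp(|\max(t,s)|/m)$.

Average Eq.~\eqref{eq:F} over $\omega$ and divide by $e(t_m)$. By Eqs.~\eqref{eq:memory} and \eqref{eq:pick}, the term containing $\rho^0_\alpha-\rb$ tends to zero, uniformly for bounded $t$ and all $s\ge-t_m$. In the integral term, $R_\alpha$, $\partial_tR_\alpha$ and $W_{ab}$ decay exponentially off the diagonal. This has two consequences for large $m$. The kernels $Y^m$ are equicontinuous on compact sets, and $|Y^m_a(0,s)|\le Ke^{-c|s|}+o(1)$ uniformly in $-t_m\le s\le0$.

Since $\max_a\sup_{s\le0}|Y_a^m(0,s)|=1$, a subsequence converges locally uniformly to a bounded family $Y\ne0$. By Lemmas \ref{lem:fdt} and \ref{lem:memory} and dominated convergence, $Y$ solves Eq.~\eqref{eq:Y}. Lemma \ref{lem:liouville} gives $Y_a=\theta G_a$. But $\sum_aF_a(t,t)=0$ by conservation of mass, so $\theta=0$. This is a contradiction.

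Thus $e(t)\le K\exp(-ct)$. Eqs.~\eqref{eq:F} and \eqref{eq:memory} transfer this bound from sites to classes, so $\epsilon(T)\le Ke^{-cT}$. The bound on $R_\alpha-G_\alpha$ in Theorem \ref{thm:main}(i) follows from Eq.~\eqref{eq:close} when $s\ge t_0$, and from Eq.~\eqref{eq:memory} and Proposition \ref{prop:eq} when $s<t_0$. The bound on $C_\alpha=\rb A_\alpha+F_\alpha$ follows, and Proposition \ref{prop:limit} gives the statement about the flow.

For (ii), the law of the trajectory is invariant under independent unitary rotations of the classes. Given their Gram matrices, the vectors $\psi_\alpha(t+\tau_1),\dots,\psi_\alpha(t+\tau_k)$ are therefore uniformly rotated, independently for different $\alpha$. A fixed finite block of a Haar unitary matrix, multiplied by $\sqrt N$, converges to independent standard complex Gaussians. So the amplitudes converge as $N\to\infty$ to independent circular Gaussian processes with covariances $C_\alpha$. Letting $t\to\infty$ and using (i) completes the proof. \qed

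\appendix

\section{Proof of the $H$-theorem}
\label{app:H}

We regard $R$ and $W$ as given, and first study a linear equation which $C$, $A$ and $M$ all satisfy.

\subsection{The linear transport equation}

\begin{lemma}\label{lem:identities}
\begin{enumerate}[(i)]
\item We have $A_\alpha=\cS_\alpha[1,\Gamma_a]$.
\item Let $m$ be real, let $X$ be continuous, real and symmetric, and put $Y=\cS_\alpha[m,X]$. Then
\[
Y(T,T)=m+\iint_{[0,T]^2}(XA_\alpha-\Gamma_aY).
\]
\item For numbers $m_\alpha$ and continuous kernels $X_a$, the system
\begin{equation}\label{eq:linear}
Y_\alpha=\cS_\alpha\Big[m_\alpha,\ \sum_bW_{ab}Y_b+X_a\Big]
\end{equation}
has a unique continuous solution. It is the locally uniform limit of the iterates of the right-hand side, from any continuous starting point. If all $m_\alpha\ge0$ and all $X_a\succeq0$, then all $Y_\alpha\succeq0$. The same holds with $W/3$ in place of $W$.
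\end{enumerate}
\end{lemma}

\begin{proof}
(i) The fundamental solution of Eq.~\eqref{eq:R} also solves the adjoint equation
\[
\partial_uR_\alpha(t,u)=i\omega R_\alpha(t,u)+\int_u^tR_\alpha(t,v)\Gamma_a(v,u)\,\de v .
\]
For $s\le t$, integrate $\partial_u\big(R_\alpha(t,u)\overline{R_\alpha(s,u)}\big)$ over $[0,s]$. The boundary terms are $R_\alpha(t,s)-R_\alpha(t,0)\overline{R_\alpha(s,0)}$. The terms in $\omega$ cancel. The two remaining terms are the parts of the double integral in $\cS_\alpha[1,\Gamma_a]$ on the two sides of the diagonal.

(ii) By Eq.~\eqref{eq:R},
\[
\partial_tY(t,s)=-i\omega Y(t,s)-\int_0^t\Gamma_a(t,u)Y(u,s)\,\de u+\int_0^sX(t,v)\overline{R_\alpha(s,v)}\,\de v .
\]
As $Y$ is Hermitian, $\frac{\de}{\de t}Y(t,t)=2\Re\int_0^t(XA_\alpha-\Gamma_aY)(t,v)\,\de v$. Now integrate in $t$.

(iii) Let $|Y|_t$ be the maximum modulus of all the $Y_\alpha$ on $[0,t]^2$. The linear part $\mathcal K$ of the right-hand side satisfies $|\mathcal KY|_t\le K_T\int_0^t|Y|_u\,\de u$ for $t\le T$. So $|\mathcal K^jY|_T\le(K_TT)^j|Y|_T/j!$, which gives existence, uniqueness and convergence. For positivity, iterate from zero and use $W_{ab}\succeq0$ and Schur's theorem.
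\end{proof}

\subsection{Proof of Theorem \ref{thm:H}}

\emph{Part (i).} Both $C$ and $A$ solve Eq.~\eqref{eq:linear} with $X=0$, the first with $m_\alpha=\rho^0_\alpha$ and the second with $m_\alpha=1$. Apply Lemma \ref{lem:identities}(iii) to $\beta_+C-A$ and to $A-\beta_-C$. The bounds on $\rho_\alpha(t)$ follow from $A_\alpha(t,t)=1$.

\emph{Part (ii).} Call a family $(Z_\alpha)$ \emph{admissible} if the matrix-valued kernels $\left(\begin{smallmatrix}C_\alpha&A_\alpha\\A_\alpha&Z_\alpha\end{smallmatrix}\right)$ are positive semidefinite. The existence of $x_\alpha$ and $y_\alpha$ is equivalent to the admissibility of $M$.

There is a smallest admissible family. Indeed, write $C_\alpha$ as the Gram kernel of a curve $x_\alpha$. By (i), there is a bounded self-adjoint operator $\beta_\alpha$ on its closed span with $A_\alpha(t,s)=\langle\beta_\alpha x_\alpha(t),x_\alpha(s)\rangle$. The Gram kernels $M^0_\alpha$ of the curves $\beta_\alpha x_\alpha$ are continuous and admissible. If $Z$ is admissible, with Gram curves $(x_\alpha,z_\alpha)$, then $\beta_\alpha x_\alpha(t)$ is the projection of $z_\alpha(t)$ on the closed span of $x_\alpha$. Hence $Z_\alpha\succeq M^0_\alpha$.

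Let $\cT(M)$ denote the right-hand side of Eq.~\eqref{eq:M}. We claim that $\cT(M^0)$ is admissible. Take curves $x_a,y_a$ with Gram kernels $C_a,A_a,M^0_a$, and form
\[
\xi_{bcd}:=x_b\otimes x_c\otimes x_d,\qquad\zeta_{bcd}:=\tfrac13\big(y_b\otimes x_c\otimes x_d+x_b\otimes y_c\otimes x_d+x_b\otimes x_c\otimes y_d\big).
\]
Sum the Gram kernels of the pairs $(\xi_{bcd},\zeta_{bcd})$ with weights $w_{abcd}$. By the symmetry of $w$, the result is
\[
\begin{pmatrix}D_a&\Gamma_a\\[2pt]\Gamma_a&\sum_{b,c,d}w_{abcd}\big(\frac13M^0_bC_cC_d+\frac23A_bA_cC_d\big)\end{pmatrix}\succeq0 .
\]
The matrix $\left(\begin{smallmatrix}\rho^0_\alpha&1\\1&1/\rho^0_\alpha\end{smallmatrix}\right)$ is also positive semidefinite. Applying $\cS_\alpha$ entry by entry to these two matrices preserves positivity. By Eq.~\eqref{eq:C} and Lemma \ref{lem:identities}(i), this proves the claim.

It follows that $\cT(M^0)\succeq M^0$. The map $\cT$ is monotone, and its iterates converge to $M$ by Lemma \ref{lem:identities}(iii). So $M\succeq M^0$, and $M$ is admissible.

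Now let $x_a,y_a$ have Gram kernels $C_a,A_a,M_a$. Then $E_{ab}$ is the Gram kernel of $y_a\otimes x_b-x_a\otimes y_b$, which gives $0\preceq E_{ab}\preceq2(M_aC_b+C_aM_b)$. Eq.~\eqref{eq:M} can be rewritten as
\begin{equation}\label{eq:M2}
M_\alpha=\cS_\alpha\Big[\frac1{\rho^0_\alpha},\ \sum_bW_{ab}M_b-X_a\Big],\qquad X_a:=\frac13\sum_{b,c,d}w_{abcd}E_{bc}C_d\succeq0 .
\end{equation}
Lemma \ref{lem:identities}(iii), applied to $\beta_+^2C-M$, gives $M_\alpha\preceq\beta_+^2C_\alpha$. The upper bound on $E_{ab}$ follows.

\emph{Part (iii).} Apply Lemma \ref{lem:identities}(ii) to Eq.~\eqref{eq:M2}, average over $\omega$ and sum over $a$. This gives
\[
\mathsf H(T)=\mathsf H(0)+\iint_{[0,T]^2}\Big(\sum_{a,b}W_{ab}(M_bA_a-A_bM_a)-\sum_aX_aA_a\Big).
\]
The first sum vanishes because $W_{ab}=W_{ba}$, and Eq.~\eqref{eq:H} follows. Each kernel $A_aE_{bc}C_d$ is positive semidefinite, so its integral over a square is nonnegative. \qed

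\section{Auxiliary proofs}

\subsection{Proof of Proposition \ref{prop:limit}}
\label{app:limit}

Let $f:=-i\,\partial U/\partial\bar\psi$. We condition on $\psi^0:=\psi(0)$, fix a step $\delta>0$, and consider the Euler scheme
\[
\psi^{k+1}_\alpha=(1-i\delta\omega)\psi^k_\alpha+\delta f_\alpha(\psi^k).
\]

\emph{Step 1: coordinates.} Let $e_{\alpha0},e_{\alpha1},\dots$ be obtained from $\psi^0_\alpha,\psi^1_\alpha,\dots$ by Gram--Schmidt. For $z=(z_{\alpha l})_{l\le k}$, put $\psi[z]_\alpha:=\sqrt N\sum_lz_{\alpha l}e_{\alpha l}$ and $h_k(z):=U(\psi[z])/N$. Let $z^j$ be the coordinates of $\psi^j$, padded with zeros when needed. Define the positive semidefinite kernels
\[
Q_a(z,z'):=\avg_\omega\langle z_\alpha,z'_\alpha\rangle,\qquad\sD_a:=\sum_{b,c,d}w_{abcd}\,Q_bQ_c\bar Q_d .
\]
Suppose that $z^0_\alpha,\dots,z^k_\alpha$ are linearly independent for each $\alpha$. Then the matrix $(\sD_a(z^j,z^l))_{j,l\le k}$ is positive definite, by Schur's theorem and $w_{aaaa}>0$. Let $p_{a1},\dots,p_{a,k+1}$ be obtained from $\sD_a(\cdot,z^0),\dots,\sD_a(\cdot,z^k)$ by Gram--Schmidt in the reproducing kernel space of $\sD_a$. The polynomial $p_{al}$ involves only coordinates of index less than $l$. It vanishes at $z^0,\dots,z^{l-2}$ and is positive at $z^{l-1}$. Moreover,
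\begin{equation}\label{eq:repro}
\sD_a(z,z^j)=\sum_{l=1}^{j+1}p_{al}(z)\overline{p_{al}(z^j)} .
\end{equation}

\emph{Step 2: conditioning.} We show by induction on $k$ that $z^0,\dots,z^k$ converge in probability to deterministic vectors which are linearly independent in each class, and that, coefficient by coefficient,
\begin{equation}\label{eq:hk}
h_k(z)=2\Re\sum_\alpha\sum_{l=1}^ki\,\bar z_{\alpha l}\,p_{al}(z)+o_P(1).
\end{equation}
For $k=0$ this holds because $\psi^0$ is independent of $J$, so that the coefficients of $h_0$ are $O_P(N^{-1/2})$.

Let $\cF_k$ be generated by $f(\psi^0),\dots,f(\psi^{k-1})$. Given $\cF_k$ or $\cF_{k+1}$, the law of $J$ is its original Gaussian law conditioned on the corresponding linear constraints. All these constraints are values of $f$ at points of $S_k:=\operatorname{span}\{e_{\alpha l}:l\le k\}$. Complete the $e_{\alpha l}$, $l\le k$, to an orthonormal basis of each class. The original law of $J$ is the same in this basis.

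Split $U$ into its parts of degree $0$, degree $1$ and degree at least $2$ in the coordinates orthogonal to $S_k$. They involve disjoint sets of coefficients. The part of degree $1$ is encoded by the components of $f_\alpha(\psi[z])$ along the added basis vectors. Before conditioning, these are independent circular Gaussian processes in $z$ with covariance $\sD_a$, as one computes from Eq.~\eqref{eq:model}. The constraints act separately on the part of degree $0$ and on each of these processes. They do not involve the part of degree at least $2$.

Given $\cF_k$, each process is conditioned to vanish at $z^0,\dots,z^{k-1}$, because $f(\psi^j)\in S_k$ for $j<k$. Their values at $z^k$ are then independent and centered, with variance $p_{a,k+1}(z^k)^2$. By the law of large numbers,
\[
z^{k+1}_{\alpha,k+1}=\delta\,p_{a,k+1}(z^k)+o_P(1),
\]
and the limit is positive. For $l\le k$, the component of $f_\alpha(\psi^k)/\sqrt N$ along $e_{\alpha l}$ is $-i\,\partial h_k/\partial\bar z_{\alpha l}$ at $z^k$, which converges by Eq.~\eqref{eq:hk}. This proves the claim about $z^{k+1}$.

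Now condition on $\cF_{k+1}$, and take $e_{\alpha,k+1}$ as the first added basis vector. The corresponding process, divided by $\sqrt N$, is conditioned to vanish at $z^0,\dots,z^{k-1}$ and to equal $p_{a,k+1}(z^k)+o_P(1)$ at $z^k$. Its conditional mean is therefore $(1+o_P(1))p_{a,k+1}$, and its fluctuations are $O_P(N^{-1/2})$. The part of degree at least $2$ is unconditioned, so it contributes $O_P(N^{-1/2})$ to $h_{k+1}$. This proves Eq.~\eqref{eq:hk} for $k+1$.

\emph{Step 3: the discrete equations.} From now on $z^k$ and $p_{al}$ denote the limits. Let $C^{k,j}_\alpha:=\langle z^k_\alpha,z^j_\alpha\rangle$ and $\eta^k_\alpha:=(0,p_{a1}(z^k),\dots,p_{a,k+1}(z^k))$. The vectors $\eta_\alpha^k$ are orthogonal to $z^0_\alpha$, and $\langle\eta_\alpha^k,\eta_\alpha^j\rangle=\sD_a(z^k,z^j)$ by Eq.~\eqref{eq:repro}. Define
\begin{gather*}
R_\alpha^{l,l}:=1,\qquad R_\alpha^{k+1,l}:=(1-i\delta\omega)R_\alpha^{k,l}-\delta^2\sum_{j=l}^{k-1}\Gamma_a^{k,j}R_\alpha^{j,l},\\
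\Gamma_a^{k,j}:=\sum_{b,c,d}w_{abcd}\Big(2R_b^{k,j+1}C_c^{k,j}\overline{C_d^{k,j}}-\overline{R_b^{k,j+1}}C_c^{k,j}C_d^{k,j}\Big).
\end{gather*}
We claim that
\begin{equation}\label{eq:duhamel}
z^k_\alpha=R_\alpha^{k,0}z^0_\alpha+\delta\sum_{j<k}R_\alpha^{k,j+1}\eta^j_\alpha .
\end{equation}
Suppose this holds up to step $k$. By Eq.~\eqref{eq:repro},
\[
\Pi(z):=\sum_\alpha\sum_{l=1}^k\overline{z^k_{\alpha l}}\,p_{al}(z)=n\delta\sum_b\sum_{j<k}\overline{R_b^{k,j+1}}\,\sD_b(z,z^j).
\]
By Step 2, the limit of $f_\alpha(\psi^k)/\sqrt N$ has coordinates $\eta^k_\alpha+\partial_{\bar z_\alpha}(\Pi-\bar\Pi)(z^k)$. Since $\partial_{\bar z_\alpha}\bar Q_a(z,z^j)=z_\alpha^j/n$, the second term equals $-\delta\sum_{j<k}\Gamma_a^{k,j}z^j_\alpha$. Inserting this in the Euler scheme gives Eq.~\eqref{eq:duhamel} at step $k+1$. Taking inner products in Eq.~\eqref{eq:duhamel} gives the Riemann sum version of Eq.~\eqref{eq:C}.

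\emph{Step 4: the limit $\delta\to0$.} By a net argument, the injective norm of the tensor $(\sqrt w J)$ is $O(\sqrt N)$ with probability tending to one. On this event, $\|f\|/\sqrt N$ and the Lipschitz constant of $f$ are bounded independently of $N$ on any ball of radius $O(\sqrt N)$. Mass is conserved, so $\psi(t)/\sqrt N$ is Lipschitz uniformly in time. On $[0,T]$ the Euler scheme stays within $K_T\delta\sqrt N$ of the flow. In particular, the $C^{k,j}$ are bounded and Lipschitz on the time grid, uniformly in $\delta$.

Let $r_m$ be the maximum of $|R_\alpha^{l+m,l}|$ over $\alpha$ and the grid in $[0,T]$. Then
\[
r_{m+1}\le(1+K\delta)r_m+K\delta^2\sum_{j<m}r_jr_{m-1-j}.
\]
The sums $s_m:=\delta\sum_{j\le m}e^{-\lambda\delta j}r_j$ thus satisfy $s_{m+1}\le\delta+e^{-\lambda\delta}\big((1+K\delta)s_m+K\delta s_m^2\big)$. For $\lambda=2K+2$ and small $\delta$, they remain at most $1$. Summing the recursion for $r_m$ now gives $r_m\le K_T$. The recursion for $R$ and the discrete Gronwall inequality show that its increments in either index are $O(\delta)$.

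By the Arzel\`a--Ascoli theorem, the discrete kernels have limit points as $\delta\to0$, and these solve Eqs.~\eqref{eq:R}--\eqref{eq:self} on $[0,T]$. The maximal difference $\Delta(t)$ of two continuous solutions on $[0,t]^2$ satisfies $\Delta(t)\le K_T\int_0^t\Delta$, so the solution is unique. This proves the convergence. Positivity, conservation of mass and Eq.~\eqref{eq:lip} are inherited from finite $N$. \qed

\subsection{Proof of Proposition \ref{prop:eq}}
\label{app:eq}

Eq.~\eqref{eq:G} holds for $\tau$ of either sign, so $G_\alpha$ is smooth on $\R$. Let $\mu_a$ be the spectral measure of $G_a$. It is an even probability measure with a finite fourth moment. With $\kappa:=\rb^2\min_aw_{aaaa}$, the function $\Gamma_a^*-\kappa G_a^3$ is positive definite.

For $x>0$, let $g_{a,x}$ and $\gamma_{a,x}$ be the Fourier transforms of $e^{-x|\tau|}G_a$ and $e^{-x|\tau|}\Gamma^*_a$. They are the Poisson integrals of the corresponding spectral measures. At $\lambda=x+i\nu$ we have $\pi g_{a,x}=\avg_\omega\Re(1/P_\alpha)$ and $\Re P_\alpha=x+\pi\gamma_{a,x}$. Hence
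\begin{equation}\label{eq:product}
g_{a,x}\,\gamma_{a,x}\le1 .
\end{equation}

\emph{Step 1: $G_a\in L^4$.} By Parseval's identity, Eq.~\eqref{eq:product} and Cauchy--Schwarz,
\[
\kappa\int e^{-2x|\tau|}G_a^4\,\de\tau\le2\pi\int g_{a,x}\gamma_{a,x}\le2\pi\int(g_{a,x}\gamma_{a,x})^{1/2}\le2\pi\,\Gamma_a^*(0)^{1/2}.
\]
Let $x\to0$. It follows that $G_a\in L^4$. So $\Gamma_a^*\in L^2$, and it has a spectral density $\gamma_a$ which is not identically zero.

\emph{Step 2: the spectrum has no gaps.} The boundary values $P_\alpha(i\nu)$ exist and are finite almost everywhere, with real part $\pi\gamma_a(\nu)$. Let $g_a$ be the density of the absolutely continuous part of $\mu_a$. By Fatou's theorem, Eq.~\eqref{eq:g} holds almost everywhere on $\{\gamma_a>0\}$, so $g_a>0$ there. Put $h:=\min(g_a,1)$. The functions $h*h$ and $h*h*h$ are continuous, and almost everywhere
\begin{equation}\label{eq:lower}
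\gamma_a\ge\kappa\,h*h*\mu_a\ge\kappa\,h*h*h .
\end{equation}
The set $O:=\{h*h*h>0\}$ is open, nonempty and symmetric. By Eq.~\eqref{eq:lower}, $h>0$ almost everywhere on $O$, so $O+O+O\subset O$. Since $O+O$ contains a neighborhood of zero, $O=\R$. In particular $h*h\ge c$ on $[-2,2]$.

\emph{Step 3: $G_a\in L^3$.} For an integer $k$, let $m_k:=\mu_a([k,k+1))$ and $G^{(k)}(\tau):=\int_{[k,k+1)}e^{i\nu\tau}\mu_a(\de\nu)$. Suppose $m_k>0$. By Eq.~\eqref{eq:lower}, $\gamma_a\ge cm_k$ almost everywhere on $[k-1,k+2]$. Letting $x\to0$ in Eq.~\eqref{eq:product}, we find that $\mu_a$ has density at most $K/m_k$ near $[k,k+1]$. Therefore $\|G^{(k)}\|_2^2\le K$. Also $\|G^{(k)}\|_\infty\le m_k$, so
\[
\|G^{(k)}\|_3\le Km_k^{1/3}\le K(1+|k|)^{-4/3}.
\]
This is summable in $k$. Hence $G_a\in L^3$, $\mu_a$ is absolutely continuous, and $\Gamma_a^*\in L^1$.

Now $\gamma_a$ is continuous, and it is strictly positive by Eq.~\eqref{eq:lower}. This gives Eq.~\eqref{eq:g} and $g_a>0$. On the closed right half-plane, $P_\alpha$ is continuous, has positive real part, and equals $\lambda+O(1)$. Hence $|P_\alpha(\lambda)|\ge c(1+|\lambda|)$ there.

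\emph{Step 4: exponential decay.} Let $G^\ell_\alpha$ solve Eq.~\eqref{eq:G} on $[0,\infty)$ with $\Gamma_a^*\mathbf 1_{[0,\ell]}$ in place of $\Gamma_a^*$. Its Laplace transform is $1/P^\ell_\alpha$, where $P_\alpha^\ell$ is entire. For each large $\ell$ there is $\sigma=\sigma(\ell)>0$ such that $|P^\ell_\alpha(\lambda)|\ge c'(1+|\lambda|)$ for $\Re\lambda\ge-\sigma$, with $c'$ independent of $\ell$. By the Paley--Wiener theorem, $G^\ell_\alpha$ has norm at most $K$ in $L^2(e^{2\sigma\tau}\de\tau)$, and so does convolution by $G^\ell_\alpha$ as an operator on that space. Here $K$ does not depend on $\ell$.

Put $y(T):=\max_\alpha\|e^{\sigma\tau}G_\alpha\|_{L^2[0,T]}$ and $o_\ell:=\max_a\sup_{\tau>\ell}|G_a(\tau)|$. By the Riemann--Lebesgue lemma, $o_\ell\to0$. On $[0,\infty)$ we have the resolvent identity
\[
G_\alpha=G_\alpha^\ell-G_\alpha^\ell*(\Gamma_a^*\mathbf 1_{(\ell,\infty)})*G_\alpha .
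\]
Since $\|e^{\sigma\tau}\Gamma_a^*\|_{L^1(\ell,T)}\le Ko_\ell\,y(T)^2$, it gives $y(T)\le K+Ko_\ell\,y(T)^3$. The function $y$ is continuous and $y(0)=0$. For large $\ell$, it therefore stays below $2K$ for all $T$. Thus $e^{\sigma\tau}G_\alpha\in L^2[0,\infty)$. By Eq.~\eqref{eq:G}, its derivative is in $L^2[0,\infty)$ as well, so it is bounded. \qed

\end{document}
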